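\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\let\phi=\varphi
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\loc}{f_{\mathrm{loc}}}

\title{Sequentializing cellular automata by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

%======================================================================
\begin{abstract}
  Kari, Salo and Worsch proved that a cellular automaton can be
  computed by one left-to-right sweep of a bijective block rule
  exactly when it is left-closing and its number of stairs satisfies a
  divisibility condition. We give a short self-contained proof, in
  which both conditions are read off from one commuting square of
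  finite sets.
\end{abstract}

%======================================================================
\section{Introduction}

A cellular automaton (CA) rewrites all cells of a tape $S^\Z$ at once.
Sometimes the same effect can be obtained in place and reversibly, by
moving a window along the tape from left to right and applying a fixed
permutation to its contents at each position. Kari, Salo and
Worsch~\cite{KSW} call such a CA a \emph{slider}. Their main theorem
says that a CA is a slider if and only if it is left-closing and, for
large $m$, the size of its set $\Psi_{3m}$ of right stairs divides
$|S|^{3m}$.

Their proof, the only earlier one that we know, obtains the two
conditions separately. Left-closingness comes from a pigeonhole
construction (Lemma~12 there). It is then used to show that all
configurations have equally many representations (Lemma~13). A result
of K\r{u}rka on closing maps~\cite[Proposition~5.44]{Kurka} is
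imported and developed into an extension theory for stairs
(Corollary~16), on which both the divisibility (Lemma~17) and the
converse (Lemma~18) rest.

Here we replace this chain by one observation. For \emph{every} CA,
moving a stair one cell to the right consumes a letter and emits a
letter, and so defines a map
$\tau:\Psi_{3m}\times S\to S\times\Psi_{3m}$ between finite sets of
the same size. Left-closingness means that $\tau$ is injective for
large $m$. If the CA is a slider, then $\tau$ is a quotient of the
sliding permutation. Hence $\tau$ is surjective, and therefore
injective. Two bijections joined by a quotient map match up its
fibers, and this gives the divisibility. The details are in
Lemma~\ref{lem:necessary}, and the characterization is
Theorem~\ref{thm:main}. K\r{u}rka's result is not needed, and comes
out as a by-product (Lemma~\ref{lem:strong}). We also give short
proofs of the two statements that accompany the characterization
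in~\cite{KSW}: for bijective rules it applies to sweepers as well
(Theorem~\ref{thm:sweeper}), and it is decidable
(Theorem~\ref{thm:decidable}).

Several ingredients are borrowed. Stairs are due to Kari~\cite{Kari}.
The formula for $\tau$ and the block rule built from it in
Lemma~\ref{lem:sufficient} come from~\cite[Lemma~18]{KSW}, where they
are used only after $f$ is known to be left-closing. Block rules are
also viewed as Mealy automata in~\cite{KSW}, in the treatment of
sweepers. Our two counting steps are elementary cases of familiar
facts on resolving and covering maps of graphs; see~\cite{Nasu} and
\cite[Chapter~8]{LM}. What is new is the quotient map from the block
rule onto $\tau$, and the resulting proof. Apart from compactness and
the description of CA by local rules, no outside result is used.

%----------------------------------------------------------------------
\subsection{Preliminaries}

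The alphabet $S$ has $q\geq1$ letters, and $S^\Z$ carries the product
topology, which is compact. Intervals are intervals of integers, $x_I$
is the restriction of $x\in S^\Z$ to $I$, and juxtaposition denotes
concatenation. A \emph{cellular automaton} is a continuous map
$f:S^\Z\to S^\Z$ that commutes with the shift.
Equivalently~\cite{Hedlund}, it has a \emph{radius} $r\geq1$: for each
$m\geq r$ there is a local rule $\loc:S^{2m+1}\to S$ with
$f(y)_i=\loc(y_{[i-m,i+m]})$ for all $y$ and $i$. It is
\emph{left-closing} if $f(y)=f(y')$ implies $y=y'$ whenever $y$ and
$y'$ agree on some half-line $[i,\infty)$. The exponent of the prime
$p$ in a positive rational $\lambda$ is written $v_p(\lambda)$.

%======================================================================
\section{Sliders and sweepers}

A \emph{block rule} of length $n+1$ is a map
$\chi:S^{n+1}\to S^{n+1}$. Its \emph{step} at position $i$ is the map
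$\chi^i:S^\Z\to S^\Z$ that applies $\chi$ to the cells $[i,i+n]$ and
leaves the others alone. We write $\chi^{i+}(x)$ for the result of
performing the steps at $i,i+1,\dots$ on $x$ in this order, and
$\chi^{i-}(x)$ for the result of the steps at $i-1,i-2,\dots$. Each
cell has its final value after finitely many steps, so both maps are
well defined and continuous.

A rule can be \emph{padded} to any greater length by
$uu'\mapsto\chi(u)u'$. Padding preserves bijectivity and does not
change the maps $\chi^i$.

%----------------------------------------------------------------------
\subsection{Definition of sliders}

\begin{definition}[\cite{KSW}]
  The \emph{slider relation} of a bijective block rule $\chi$ with
  inverse $\xi$ is
  \[
    F=\{(\xi^{i-}(x),\chi^{i+}(x))\mid x\in S^\Z,\ i\in\Z\}.
  \]
  If $F$ is the graph of a function $f$, then $f$ is the \emph{slider}
  defined by $\chi$.
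\end{definition}

We read an equation $\chi(sc)=bs'$, with $s,s'\in S^n$ and $b,c\in S$,
as a transition of an automaton: in state $s$ it reads $c$, writes $b$
and enters state $s'$. A \emph{run} from $y\in S^\Z$ to $z\in S^\Z$ is
a sequence of states $(s_i)_{i\in\Z}$ such that
\begin{equation}
  \label{eq:run}
  \chi(s_i\,y_{i+n})=z_i\,s_{i+1}\qquad\text{for all }i\in\Z.
\end{equation}
The next two lemmas restate basic facts from~\cite{KSW} in these
terms.

\begin{lemma}
  \label{lem:runs}
  We have $(y,z)\in F$ if and only if there is a run from $y$ to $z$.
  Runs correspond bijectively to configurations via
  $x=z_{(-\infty,0)}\,s_0\,y_{[n,\infty)}$, and then $y=\xi^{0-}(x)$
  and $z=\chi^{0+}(x)$.
\end{lemma}

\begin{proof}
  Consider sequences of configurations with
  $x^{(i+1)}=\chi^i(x^{(i)})$ for all $i\in\Z$. Any one term can be
  prescribed, and it determines the others. The limits at $-\infty$
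  and $+\infty$ are $y=\xi^{i-}(x^{(i)})$ and $z=\chi^{i+}(x^{(i)})$,
  for any $i$, so $F$ is the set of these pairs of limits. Steps at
  positions $\geq i$ do not touch $(-\infty,i)$, and steps at
  positions $<i$ do not touch $[i+n,\infty)$. Thus
  $x^{(i)}=z_{(-\infty,i)}\,s_i\,y_{[i+n,\infty)}$ with $s_i\in S^n$.
  Any sequence of this shape has limits $y$ and $z$, and for it the
  equations $x^{(i+1)}=\chi^i(x^{(i)})$ are exactly~\eqref{eq:run}.
\end{proof}

\begin{lemma}
  \label{lem:total}
  There is a run from every $y\in S^\Z$. Every slider is a CA.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:runs}, $F$ is shift-invariant, and it is compact
  as a continuous image of $S^\Z$. Its first projection contains the
  points $\xi^{i-}(y)$, and hence their limit $y$ as $i\to-\infty$.
  Finally, a function with a compact graph is continuous.
\end{proof}

%----------------------------------------------------------------------
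\subsection{Characterization of sliders}

Let $f$ be any CA of radius $r$, and let $m\geq r$.

\begin{definition}[\cite{Kari,KSW}]
  The \emph{right stair} of length $3m$ of $y\in S^\Z$ at position $i$
  is
  \[
    \psi_i(y)=\bigl(y_{[i+m,i+3m)},\ f(y)_{[i,i+2m)}\bigr)
    \in S^{2m}\times S^{2m}.
  \]
  The set of all these pairs is denoted by $\Psi_{3m}$.
\end{definition}

For letters $a,b,c$ and a stair $(av,bw)$ put
\[
  \tau\bigl((av,bw),c\bigr)=\bigl(b,(vc,wd)\bigr),
  \qquad\text{where } d=\loc(avc).
\]
As Figure~\ref{fig:stair} shows, for all $y$ and $i$ we have
\begin{equation}
  \label{eq:tau}
  \tau\bigl(\psi_i(y),y_{i+3m}\bigr)=\bigl(f(y)_i,\psi_{i+1}(y)\bigr).
\end{equation}
The stair $\psi_0(y)$ depends only on $y_{[-m,3m)}$, so every element
of $\Psi_{3m}\times S$ has the form $(\psi_0(y),y_{3m})$. Hence $\tau$
is a map
\[
  \tau:\Psi_{3m}\times S\longrightarrow S\times\Psi_{3m}.
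\]
These finite sets have the same size, so \emph{$\tau$ is injective if
and only if it is surjective}. When it is bijective, we call $m$ a
\emph{closing radius} of $f$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=7mm,y=6mm]
    \node[left] at (-0.3,1.5) {$y$};
    \node[left] at (-0.3,0.5) {$f(y)$};
    \fill[gray!20] (3,1) rectangle (9,2);
    \fill[gray!20] (0,0) rectangle (6,1);
    \draw (3,1) rectangle (10,2) (4,1)--(4,2) (9,1)--(9,2);
    \draw (0,0) rectangle (7,1) (1,0)--(1,1) (6,0)--(6,1);
    \node at (3.5,1.5) {$a$};
    \node at (6.5,1.5) {$v$};
    \node at (9.5,1.5) {$c$};
    \node at (0.5,0.5) {$b$};
    \node at (3.5,0.5) {$w$};
    \node at (6.5,0.5) {$d$};
    \node at (0.5,-0.5) {\small $0$};
    \node at (3.5,-0.5) {\small $m$};
    \node at (6.5,-0.5) {\small $2m$};
    \node at (9.5,-0.5) {\small $3m$};
  \end{tikzpicture}
  \caption{The shaded stair $\psi_0(y)=(av,bw)$ reads $c$, writes $b$
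    and becomes $\psi_1(y)=(vc,wd)$.}
  \label{fig:stair}
\end{figure}

\begin{lemma}
  \label{lem:closing}
  A CA is left-closing if and only if it has a closing radius. If $m$
  is a closing radius, then so is $m+1$, and
  $|\Psi_{3m+3}|=q^3|\Psi_{3m}|$.
\end{lemma}

\begin{proof}
  The value $\tau(\psi_0(y),y_{3m})$ lists $y_{(m,3m]}$ and
  $f(y)_{[0,2m]}$. The only letter of the argument that it omits is
  $y_m$. Shifting by $m$, we see that $\tau$ is injective if and only
  if, for all $y$ and $y'$,
  \begin{equation}
    \label{eq:closing}
    y_{(0,2m]}=y'_{(0,2m]}\ \text{ and }\
    f(y)_{[-m,m]}=f(y')_{[-m,m]}
    \quad\Longrightarrow\quad y_0=y'_0.
  \end{equation}
  This condition passes from $m$ to $m+1$. It implies that $f$ is
  left-closing: otherwise shift the rightmost difference of an
  offending pair to $0$. If it fails for every $m$, then a limit point
  $(y,y')$ of counterexamples has $y_{(0,\infty)}=y'_{(0,\infty)}$,
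  $f(y)=f(y')$ and $y_0\neq y'_0$, so $f$ is not left-closing.

  A stair of length $3m+3$ lists $y_{(m,3m+2]}$ and $f(y)_{[0,2m+1]}$.
  The letter $f(y)_{2m+1}=\loc(y_{(m,3m+1]})$ is redundant. What
  remains is the value $\tau(\psi_0(y),y_{3m})$ and two letters
  $y_{3m+1},y_{3m+2}$ on which that value does not depend. A bijective
  $\tau$ takes $q|\Psi_{3m}|$ values, which gives the count.
\end{proof}

For left-closing $f$, the limit
\[
  \lambda_f=\lim_{m\to\infty}\frac{|\Psi_{3m}|}{q^{3m}}
\]
therefore exists and is attained at every closing radius. The next
lemma is the heart of the proof.

\begin{lemma}
  \label{lem:necessary}
  Let $f$ be the slider defined by a rule $\chi$ of length $\ell+1$,
  and let $m\geq\max(\ell,r)$. Then $m$ is a closing radius and
  $|\Psi_{3m}|$ divides $q^{3m}$.
\end{lemma}

\begin{proof}
  Pad $\chi$ to length $3m+1$. The step at $j$ still involves only
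  cells in $[j,j+m]$. Take a run from $y$ to $f(y)$ and its
  configuration $x$, so that $s_0=x_{[0,3m)}$. We claim that $s_0$
  determines $\psi_0(y)$. Steps at negative positions do not reach
  cell $m$, so $y_{[m,3m)}$ is a suffix of $s_0$. The word
  $f(y)_{[0,2m)}$ is produced from $x$ by the steps at $0,\dots,2m-1$,
  and these involve only cells in $[0,3m)$. This proves the claim.

  Every word of length $3m+1$ occurs as $s_0y_{3m}$ in some run
  (Lemma~\ref{lem:runs}), and shifts of runs are runs. So we obtain a
  map $\phi:S^{3m}\to\Psi_{3m}$ with $\phi(s_i)=\psi_i(y)$ along every
  run, and by~\eqref{eq:run} and~\eqref{eq:tau} the following square
  commutes.
  \[
    \begin{CD}
      S^{3m}\times S @>{\chi}>> S\times S^{3m}\\
      @V{\phi\times\ID}VV @VV{\ID\times\phi}V\\
      \Psi_{3m}\times S @>{\tau}>> S\times\Psi_{3m}
    \end{CD}
  \]
  There is a run from every $y$, so $\phi$ is surjective. As $\chi$ is
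  surjective too, so is $\tau$. Hence $\tau$ is bijective.

  Both horizontal maps being bijections, $\chi$ carries the fiber over
  $(\psi,c)$ onto the fiber over $\tau(\psi,c)$. By~\eqref{eq:tau}
  this says that $|\phi^{-1}(\psi_i(y))|=|\phi^{-1}(\psi_{i+1}(y))|$
  for all $y$ and $i$. Any two stairs occur as $\psi_0(y)$ and
  $\psi_{4m}(y)$ for a single $y$, since these depend on disjoint sets
  of cells. Thus all fibers of $\phi$ have the same size $N$, and
  $q^{3m}=N|\Psi_{3m}|$.
\end{proof}

For the converse we use, as in~\cite{KSW}, $N$ disjoint copies of
$\tau$.

\begin{lemma}
  \label{lem:sufficient}
  If $m$ is a closing radius of a CA $f$ and $|\Psi_{3m}|$ divides
  $q^{3m}$, then $f$ is the slider defined by a rule of length $3m+1$.
\end{lemma}

\begin{proof}
  Identify $S^{3m}$ with $\Psi_{3m}\times\{1,\dots,N\}$. Let
  $\chi:S^{3m}\times S\to S\times S^{3m}$ act as $\tau$ and keep the
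  number in $\{1,\dots,N\}$ unchanged. This is a bijective block rule.

  Consider a run from $y$ to $z$. The two words of the stair in its
  state are queues of length $2m$: a letter appended at step $i$ is
  removed at step $i+2m$. At step $i$ the first queue receives
  $y_{i+3m}$, so just before that step it holds $y_{[i+m,i+3m)}$. The
  second queue therefore receives
  $\loc(y_{[i+m,i+3m]})=f(y)_{i+2m}$, and this letter is written out
  at step $i+2m$ as $z_{i+2m}$. Hence $z=f(y)$. By
  Lemmas~\ref{lem:runs} and~\ref{lem:total}, the slider relation is
  the graph of $f$.
\end{proof}

\begin{theorem}[{\cite[Theorems~19 and~20]{KSW}}]
  \label{thm:main}
  For a function $f:S^\Z\to S^\Z$ the following are equivalent.
  \begin{itemize}
  \item[(a)] $f$ is a slider.
  \item[(b)] $f$ is a left-closing CA, and $|\Psi_{3m}|$ divides
    $|S|^{3m}$ for some, equivalently every, closing radius $m$.
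  \item[(c)] $f$ is a left-closing CA, and $v_p(\lambda_f)\leq0$ for
    all primes $p$.
  \end{itemize}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:closing}, (c) and both forms of (b) say that $f$
  is a left-closing CA for which $1/\lambda_f$ is an integer.
  Lemmas~\ref{lem:total}, \ref{lem:closing} and~\ref{lem:necessary}
  show that (a) implies (b), and Lemma~\ref{lem:sufficient} gives the
  converse.
\end{proof}

In~\cite{KSW}, condition (b) is stated for one particular $m$, the
least \emph{strong left-closing radius}. This term refers to a number
$m\geq2r$ such that, for all $y\in S^\Z$ and $b\in S$, exactly one
letter occurs as $y'_m$ among the configurations $y'$ with
\begin{equation}
  \label{eq:strong}
  y'_{(m,2m]}=y_{(m,2m]}
  \quad\text{and}\quad
  f(y')_{[0,2m]}=b\,f(y)_{(0,2m]}.
\end{equation}
K\r{u}rka's result is that, for left-closing $f$, all large $m$ have
this property. The next lemma recovers that result, and shows that
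Theorem~\ref{thm:main} includes the original wording.

\begin{lemma}
  \label{lem:strong}
  A number $m\geq2r$ is a strong left-closing radius if and only if it
  is a closing radius.
\end{lemma}

\begin{proof}
  If $m$ is strong, then $y_{(m,2m]}$ and $f(y)_{[0,2m]}$ determine
  $y_m$, so $\tau$ is injective. Conversely, let $\tau$ be bijective.
  Then the equation $\tau(\psi_0(y'),y'_{3m})=(b,\psi_1(y))$ has
  solutions $y'$. They satisfy~\eqref{eq:strong} and share the letter
  $y'_m$. Moreover, any $y'$ satisfying~\eqref{eq:strong} becomes a
  solution when it is overwritten by $y$ on $(2m,\infty)$. Indeed, its
  image is unchanged at cells $j\leq2m-r$, and equals $f(y)$ at cells
  $j>2m-r$, because for those $j-r>m$.
\end{proof}

\begin{example}
  Consider the two exclusive-or automata discussed in~\cite{KSW}, with
  $q=2$. Both satisfy~\eqref{eq:closing} with $m=1$. For
  $f(y)_i=y_i+y_{i+1}$ the four bits of a stair obey one relation,
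  $f(y)_1=y_1+y_2$, so $|\Psi_3|=8$ and $f$ is a slider. For
  $f(y)_i=y_{i-1}+y_i$ they are independent, so $|\Psi_3|=16$ and $f$
  is not a slider.
\end{example}

%----------------------------------------------------------------------
\subsection{Relation between sliders and sweepers}

\begin{definition}[\cite{KSW}]
  The \emph{sweeper relation} of a block rule $\chi$ consists of the
  pairs $(y,z)$ such that $z$ is a subsequential limit of
  $\chi^{i+}(y)$ as $i\to-\infty$.
\end{definition}

By compactness, this relation is the graph of $f$ exactly when
$\chi^{i+}(y)\to f(y)$ for every $y$. In the proof below, the first
implication takes one line. The second is a condensed form of the
argument in~\cite[Lemmas~27 and~30]{KSW}.

\begin{theorem}[{\cite[Theorem~28]{KSW}}]
  \label{thm:sweeper}
  The graph of a CA $f$ is the slider relation of a bijective block
  rule $\chi$ if and only if it is the sweeper relation of $\chi$.
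\end{theorem}

\begin{proof}
  If it is the slider relation, then
  $\chi^{i+}(y)=f(\xi^{i-}(y))\to f(y)$ as $i\to-\infty$, because
  $\xi^{i-}(y)\to y$.

  Conversely, suppose that it is the sweeper relation, and pad $\chi$
  so that $n\geq1$. Reachability between states is symmetric. Indeed,
  the set $R$ of states reachable from a given state satisfies
  $\chi(R\times S)\subseteq S\times R$. Equality holds by counting, so
  no transition enters $R$ from outside.

  Take a run from $y$ to $z$ and put $s=s_0$. For infinitely many $k$,
  reading the word $s^k$ from state $s$ leads to one and the same
  state $t$. Choose a word $u$ leading from $t$ back to $s$, and let
  \[
    y'=\cdots sss\,u\,y_{[n,\infty)},
  \]
  with $y_{[n,\infty)}$ in its original place. The sweep
  $\chi^{i+}(y')$ starts in state $y'_{[i,i+n)}$. So for infinitely
  many $i<0$ it is in state $s_0$ when it is about to read cell $n$,
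  and from there it follows the run and writes $z_{[0,\infty)}$. In
  the limit $f(y')_{[0,\infty)}=z_{[0,\infty)}$, and in particular
  $z_{n+r}=f(y')_{n+r}=f(y)_{n+r}$. Applying this to all shifts of the
  run gives $z=f(y)$. Lemmas~\ref{lem:runs} and~\ref{lem:total} finish
  the proof.
\end{proof}

%======================================================================
\section{Decidability}

The usual pumping argument, which is also invoked
in~\cite[Lemma~37]{KSW}, shows that a single value of $m$ needs to be
tested.

\begin{lemma}
  \label{lem:bound}
  If $f$ is a left-closing CA of radius $r$, then $m=r+q^{4r}$ is a
  closing radius.
\end{lemma}

\begin{proof}
  Suppose that $y,y'$ violate~\eqref{eq:closing}. Overwrite $y'$ by
  $y$ on $(2m,\infty)$, which does not affect $f(y')_{[-m,m]}$. Now
  $y$ and $y'$ differ at $0$ and agree on $(0,\infty)$, and their
  images agree on $[-m,\infty)$. The pair of words
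  $(y_{[i-r,i+r)},y'_{[i-r,i+r)})$ takes the same value at two
  positions $j<k$ in $[-m,0]$. Redefine both configurations on
  $(-\infty,j-r)$ so that they have period $k-j$ on $(-\infty,k+r)$.
  Their images are unchanged on $[j,\infty)$ and have period $k-j$ on
  $(-\infty,k)$, so they agree everywhere. The cells in $[0,\infty)$
  were not altered, so $f$ is not left-closing.
\end{proof}

\begin{theorem}[{\cite[Theorem~39]{KSW}}]
  \label{thm:decidable}
  One can decide from the local rule of a CA whether it is a slider,
  or equivalently the sweeper of a bijective block rule.
\end{theorem}

\begin{proof}
  Let $m=r+q^{4r}$, and list $\Psi_{3m}$ by going through all words
  $y_{[-m,3m)}$. Accept if and only if $\tau$ is bijective and
  $|\Psi_{3m}|$ divides $q^{3m}$. This is correct by
  Lemmas~\ref{lem:closing} and~\ref{lem:bound} and
  Theorems~\ref{thm:main} and~\ref{thm:sweeper}.
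\end{proof}

%======================================================================
\section{Future work and open problems}

We have not revisited the parts of~\cite{KSW} on the hierarchy of
alternating sweeps, or on decision problems whose input is a block
rule.

That paper asks how block lengths relate to closing radii. If a slider
of radius $r$ has least block length $\ell+1$ and least closing radius
$m$, then Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} give
$m\leq\max(\ell,r)$ and $\ell\leq3m$.

\begin{question}
  What is the best constant that can replace $3$ in the second bound?
\end{question}

It also asks for a characterization on transitive subshifts of finite
type. Our proof uses the full shift to make the domain and the
codomain of $\tau$ equally large, so an extension would need a
substitute for this count.

%======================================================================
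\end{document}
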